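\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo, microtype}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\renewcommand{\epsilon}{\varepsilon}
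\renewcommand{\phi}{\varphi}

\title{On Vojta's conjecture over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Vojta's conjecture} is the quantitative form of the Bombieri-Lang conjecture, and Moriwaki's heights give it a meaning over every field finitely generated over $\Q$. We prove that Vojta's conjecture over $\Q$, whose proof was recently announced, implies Vojta's inequality over all these fields up to an additional error $\epsilon\,\delta\log\delta$, where $\delta$ is the geometric height of the point. If the inequality over $\Q$ holds for points of arbitrary degree, the additional error disappears.

As a consequence, we obtain a quasi-linear height bound in the strong Bombieri-Lang conjecture over finitely generated fields, uniform in families.
\end{abstract}

\maketitle

Lang's conjectures on varieties of general type \cite{lan86} concern all fields finitely generated over $\Q$. Bresciani \cite{bre22} reduced the strong Bombieri-Lang conjecture to varieties over $\Q$. In December 2026 two proofs of Vojta's conjecture over number fields were announced, one by Alp\"oge and a collaborator and one by OpenAI \cite[Theorem A]{oai26}; see the account in \cite[\S 1]{ghx26}. The second also gives the geometric Lang conjecture and the strong Bombieri-Lang conjecture \cite[Theorem 14.1, Theorem C]{oai26}.

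This settles the finiteness statements over finitely generated fields. We study the corresponding height inequalities. Our theorems are implications, and their proofs do not depend on the announced results.

\subsection*{Conventions}
We write $R=\Z[t_1,\dots,t_n]$ and $F=\Q(t_1,\dots,t_n)$. Varieties are integral, but not necessarily geometrically integral. A finitely generated field $K$ of characteristic $0$ is finite over some $F$, and a variety over $K$ is then a variety over $F$. Hence it is enough to consider closed points of bounded degree on varieties over $F$.

If $\phi$ is a non-zero vector with entries in $R$, or a single non-zero polynomial, let $\deg\phi$ be the largest total degree of an entry. For $\lambda\ge 0$ put
\[m(\phi)=\int_{|z_1|=\dots=|z_n|=1}\log\|\phi(z)\|\,d\mu(z),\qquad m^\lambda(\phi)=m(\phi)+\lambda\deg\phi,\]
where $\|\cdot\|$ is the Euclidean norm and $\mu$ is the Haar probability measure. We have $m(\phi)\ge0$, and the absolute values of the coefficients of each entry add up to at most $2^{n\deg\phi}\exp m(\phi)$, see \cite[\S 1.6]{bg06}.

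\begin{definition*}
Let $x=(x_0:\dots:x_N)$ be a closed point of $\P^N_F$ with residue field $L$. Its \emph{Chow form} is $\Phi=c\Nm_{L/F}(\sum_i u_ix_i)$, where $c\in F^*$ is chosen so that the coefficients of $\Phi$ are coprime elements of $R$. We identify $\Phi$ with its vector of coefficients. The \emph{height} and the \emph{geometric height} of $x$ are
\[h^\lambda(x)=\frac{m^\lambda(\Phi)}{[L:F]},\qquad \delta(x)=\frac{\deg\Phi}{[L:F]}.\]

Let $R_L$ be the normalization of $R$ in $L$, and let $\fd\in R$ be an equation of its discriminant divisor. Suppose that $x\in X\setminus D$, where $D$ is a divisor on a variety $X\subseteq\P^N_F$. Fix a closed subset $\fD\subseteq\P^N_R$ whose generic fiber meets $X$ in $D$. The \emph{conductor} $\fc\in R$ of $x$ is the product of the norms of the height one primes of $R_L$ at which $x$ reduces into $\fD$. The \emph{truncated counting function} and the \emph{logarithmic discriminant} are
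\[N^\lambda_D(x)=\frac{m^\lambda(\fc)}{[L:F]},\qquad d^\lambda(x)=\frac{m^\lambda(\fd)}{[L:F]}.\]
We drop the superscript when $\lambda=0$.
\end{definition*}

For $n=0$ these are the usual notions, up to $O(1)$. For $n\ge1$, $h^\lambda$ is up to $O(1)$ the Moriwaki height \cite{mor00} attached to $\cO(1)$ on $\P^n_\Z$ with its canonical metric multiplied by $\exp(-\lambda/n)$. If $\lambda>0$ this polarization is big, and $h^\lambda$ has the Northcott property. The usual height machine applies \cite{mor00,voj21}: a divisor $M$ on $X$ has a height $h^\lambda_M$, well defined up to $O(1+\lambda)$, and a geometric height $\delta_M$, well defined up to $O(1)$. For very ample divisors we compute them with a projective embedding. The function $N^\lambda_D$ is also independent of the choices up to $O(1+\lambda)$.

By a \emph{pair} $(X,D)$ we mean a smooth projective variety with a simple normal crossings divisor, possibly empty. The letter $A$ denotes a very ample divisor on $X$.

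\begin{description}
\itemsep0.3em
\item[Vojta's conjecture over $F$] Let $(X,D)$ be a pair over $F$, and let $r\ge1$ and $\epsilon,\lambda>0$. There is a proper closed subset $Z\supseteq D$ of $X$ such that
\[h^\lambda_{K_X+D}(x)\le N^\lambda_D(x)+d^\lambda(x)+\epsilon h^\lambda_A(x)+O(1)\]
for all closed points $x\in X\setminus Z$ of degree at most $r$.
\item[Vojta's conjecture in arbitrary degree] For every pair $(X,D)$ over $\Q$ there is a $\kappa\ge1$ with the following property. For every $\epsilon>0$, we have
\[h_{K_X+D}(x)\le N_D(x)+\kappa\, d(x)+\epsilon h_A(x)+O(1)\]
for all closed points outside a proper closed subset.
\end{description}

For $F=\Q$ the first statement is \cite[Conjecture 2.3]{voj98} for number fields, and this is the statement whose proof has been announced. As far as we know, the second one is open.

\subsection*{Reduction to number fields}

At the end of \cite{lan86}, Lang asks for a specialization argument reducing his conjectures to number fields. For finiteness, the argument of \cite{bre22} needs only a specialization which keeps finitely many points distinct, and it does not matter how large that specialization is.

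For heights it does matter. Substituting algebraic numbers $b$ for $t$ may change the height of $x$ by about $\delta(x)h(b)$, so $b$ has to be small. On the other hand, at a small $b$ the height of $x$ may collapse, or $x$ may fall into the exceptional set. Finally, the degree of $b$ has to be bounded independently of $x$.

Silverman's theorem \cite{sil83} controls heights under specialization for abelian varieties. Gy\H{o}ry's method \cite{eg22} is general and effective, but it does not preserve linear inequalities between heights. Szachniewicz \cite{sza23} approximates heights over finitely generated fields by heights of algebraic points, with no control on their degrees or discriminants. Roth's theorem for Moriwaki heights was proved by Vojta \cite{voj21} by adapting Roth's method. The inequality for geometric heights alone is the function field form of Vojta's conjecture, for which see Peng \cite{pen26}.

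\subsection*{Our results}

We show that $x$ always has a specialization of bounded degree and of height at most $\epsilon\log(2+\delta(x))+O(1)$ which nearly preserves its height and nearly bounds its conductor and discriminant by those of $x$. This gives the following.

\begin{TA}
Assume Vojta's conjecture over $\Q$. Let $(X,D)$ be a pair over $F$, $r\ge1$ and $\epsilon>0$. There are a proper closed subset $Z\supseteq D$ of $X$ and a constant $C$ such that
\[h^\lambda_{K_X+D}(x)\le N^\lambda_D(x)+d^\lambda(x)+\epsilon h^\lambda_A(x)+\epsilon\,\delta_A(x)\log(2+\delta_A(x))+C(1+\lambda)\]
for all $\lambda\ge0$ and all closed points $x\in X\setminus Z$ of degree at most $r$.
\end{TA}

In particular, for any fixed $\Lambda$, Vojta's conjecture over $F$ holds for the points with $\delta_A\log(2+\delta_A)\le\Lambda h_A^\lambda$. Since $Z$ and $C$ do not depend on $\lambda$, we may also let $\lambda$ vary with $x$. Thus every point of degree at most $r$ outside $Z$ satisfies Vojta's inequality, with error $2\epsilon h^\lambda_A(x)+C(1+\lambda)$, for all $\lambda\ge\log(2+\delta_A(x))$.

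Theorem A falls short of the full conjecture over $F$. For fixed $\lambda$ it says nothing about points whose height is comparable to their geometric height. We can remove the additional term only under the stronger hypothesis.

\begin{TB}
Assume Vojta's conjecture in arbitrary degree. Then Vojta's conjecture over $F$ holds with $d^\lambda(x)$ replaced by $\kappa\, d^\lambda(x)$, where $\kappa$ depends only on $(X,D)$. In particular, it holds as stated for the points rational over any given finite extension of $F$.
\end{TB}

Unlike the reductions of \cite{bre22}, these do not use the conjectures in all dimensions. For a given $(X,D)$, the hypothesis is needed for a single pair over $\Q$, of dimension $\dim X+n$.

For varieties of general type the additional term costs only a logarithm. Let $f:Y\to T$ be a morphism of projective varieties over $\Q$, with fixed projective embeddings; every projective variety over a finitely generated field is a fiber of such a morphism. Call a point $x$ of $Y$ with values in a field \emph{non-exceptional} if every positive dimensional subvariety through $x$ of the geometric fiber over $f(x)$ is of general type. If the fiber is of general type, these are the points outside Lang's exceptional set.

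\begin{TC}
Assume Vojta's conjecture over $\Q$. Let $f:Y\to T$ be as above and let $K/F$ be finite. There is a constant $C$ such that every non-exceptional $x\in Y(K)$, with image $\tau=f(x)$, satisfies
\[\delta(x)\le C\bigl(\delta(\tau)+1\bigr),\qquad h(x)\le C\bigl(h(\tau)+\delta(\tau)\log(2+\delta(\tau))+1\bigr).\]
\end{TC}

For instance, in a fixed family of curves of genus at least $2$, the $K$-points of a member with $h^1(\tau)\le H$, $H\ge2$, satisfy $h^1(x)=O(H\log H)$. For curves over number fields, the corresponding linear bound was deduced from Vojta's conjecture by Ih \cite{ih02}.

The main tool is Lemma \ref{grid}, which recovers the height of a rational map from its values on a grid. A related estimate, for values at rational integers, is due to Kieffer \cite{kie22}. For us it is essential that the size of the grid does not depend on the height of the map, and that the points of the grid may be algebraic.

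\section{Proof of Theorem A}

We may assume that $n\ge1$. For a non-zero vector with entries in $\bar\Q$, we write $h$ for the absolute logarithmic projective height, with Euclidean norms at the archimedean places. The height of a linear subspace is the height of its Pl\"ucker vector. By \cite[\S 2.8]{bg06}, a subspace has the same height as its annihilator, and $h(U+U')\le h(U)+h(U')$. Hence also $h(U\cap U')\le h(U)+h(U')$.

\begin{lemma}\label{grid}
Let $\phi\in R^{l+1}$ have coprime entries, and let $\nu\ge\deg\phi$ be an integer. For $i=1,\dots,n$, let $S_i$ be a set of $M_i>2\nu$ algebraic numbers of Weil height at most $\beta$. Assume that $\phi$ has no zeros on $B=\prod_iS_i$. Then for some $b\in B$
\[h(\phi(b))\ge m(\phi)\prod_i\Bigl(1-\frac{2\nu}{M_i}\Bigr)-l\sum_i(M_i\beta+\log M_i).\]
\begin{proof}
Let $V\subseteq\bar\Q[t]$ be the space of polynomials of degree less than $M_i-\nu$ in each $t_i$, with its basis of monomials $t^\alpha$. For $b\in B$, let $U_b\subseteq V^{l+1}$ consist of the vectors $\psi$ such that $\psi(b)$ is a multiple of $\phi(b)$, and put $U=\bigcap_bU_b$. The annihilator of $U_b$ is the tensor product of the annihilator of $\phi(b)$, which has dimension $l$, with the line spanned by $(b^\alpha)_\alpha$. Therefore $h(U_b)=h(\phi(b))+l\,h((b^\alpha)_\alpha)$, and
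\begin{equation}\label{upper}
h(U)\le\sum_{b\in B}\Bigl(h(\phi(b))+l\sum_i(M_i\beta+\log M_i)\Bigr).
\end{equation}

If $\psi\in U$, each minor $\psi_j\phi_k-\psi_k\phi_j$ vanishes on $B$ and has degree less than $M_i$ in $t_i$, so it is zero. Since the entries of $\phi$ are coprime, $\psi$ is a polynomial multiple of $\phi$. Thus $U$ has a basis formed by the vectors $t^\alpha\phi$ which lie in $V^{l+1}$, and $\dim U\ge\prod_i(M_i-2\nu)$. By Gauss's lemma they are a basis of the lattice $U\cap R^{l+1}$, so $h(U)$ is the logarithm of the volume which they span.

Orthogonalize this basis in increasing lexicographic order. Each resulting vector is $w\phi$, where $w$ is a real polynomial with leading coefficient $1$. Jensen's formula, applied one variable at a time, gives $\int\log|w|\,d\mu\ge0$. By Parseval's identity and concavity, the logarithm of the length of $w\phi$ is
\[\frac12\log\int|w|^2\|\phi\|^2d\mu\ge\int\log|w|\,d\mu+m(\phi)\ge m(\phi).\]
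Hence $h(U)\ge m(\phi)\prod_i(M_i-2\nu)$. Compare with \eqref{upper} and divide by $|B|$.
\end{proof}
\end{lemma}

Next we specialize the conductor and the discriminant. They have to be treated together, because a ramified prime in the conductor may split after specialization.

Let $S$ be a regular domain of characteristic $0$ and of finite type over $\Z$, let $L$ be a finite \'etale algebra over its fraction field, and let $S_L$ be the normalization of $S$ in $L$. Given a reduced divisor $E$ on $\spec S_L$, denote by $\Delta(L,E)$ the sum of the discriminant divisor and of the push-forward of $E$. It is a divisor on $\spec S$.

\begin{lemma}\label{disc}
Let $S\to S'$ be a homomorphism of such domains. Assume that every height one prime of $S'$ lies over a prime of height at most $2$, and that the image of $\spec S'$ is not contained in $\Delta(L,E)$. Put $L'=S_L\otimes_S\operatorname{Frac}S'$, and let $E'$ be a reduced divisor on $\spec S'_{L'}$ which maps into $E$. Then $\Delta(L',E')$ is at most the pull-back of $\Delta(L,E)$.
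\begin{proof}
Localize $S'$ at a height one prime, and $S$ at the prime below it. The ring $S_L$ and the ideal $I$ of $E$ are reflexive $S$-modules. They are free, since $S$ is now regular local of dimension at most $2$. If $(v_i)$ and $(w_j)$ are bases of $S_L$ and $I$, then $\det\operatorname{Tr}(v_iw_j)$ is an equation of $\Delta(L,E)$, as one checks at the primes of height one. The images of the $v_i$ lie in $S'_{L'}$, those of the $w_j$ lie in the ideal of $E'$, and traces commute with base change. Hence the image of this determinant in $S'$ is a multiple of the corresponding determinant for $(L',E')$.
\end{proof}
\end{lemma}

We now fix some notation, which will also be used in the next section. Let $(\cX,\cD)$ be a pair over $\Q$ and let $r\ge1$. Write $K_\cX+\cD\sim A_1-A_2$ with $A_1,A_2$ very ample. Denote by $h_j^\lambda$ and $\delta_j$ the heights given by the embedding attached to $A_j$.

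Let $\fX\subseteq\P^N_\Z$ be the closure of $\cX$ in the first embedding. Let $\fD$ be the union of the closure of $\cD$ with the finitely many fibers of $\fX\to\spec\Z$ along which this closure is not Cartier. We use $\fD$ to define $N^\lambda=N^\lambda_\cD$, both over $\Q$ and over $F$. By construction, the inverse image of $\fD$ in an integral noetherian $\fX$-scheme is either everything or a divisor. Fix a form $G_0$ with integer coefficients which vanishes on $\fD$ but not on $\cX$. After enlarging it, any exceptional set has the form $\cZ=\cX\cap\{G=0\}\ne\cX$, where $G$ is a form with integer coefficients divisible by $G_0$.

Let $x$ be a closed point of $(\cX\setminus\cZ)_F$, with residue field $L$ of degree $r_x\le r$. Let $\Phi_1,\Phi_2$ be its Chow forms, $\fc$ its conductor and $\fd$ its discriminant, and put
\[\nu=1+\deg\Phi_1.\]

If $\Phi_1=c\Nm(\sum u_ix_i)$, set $G^x=c^{\deg G}\Nm(G(x))\ne0$. For a prime $\pi$ of $R$, Gauss's lemma gives
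\[\ord_\pi G^x=\sum_{\fp|\pi}f(\fp/\pi)\bigl(\ord_\fp G(x)-\deg G\cdot\min_i\ord_\fp x_i\bigr).\]
Hence $G^x$ lies in $R$ and is divisible by $\fc$. The same computation for the valuation $-\deg$ gives $\deg G^x\le\nu\deg G$. All of this applies to $G_0$ too, so $\deg\fc=O(\nu)$.

Choose integral linear forms $\ell,\ell'$ such that $\ell'(x)/\ell(x)$ generates $L$. The discriminant of the integral element $\Phi_1(\ell)\ell'(x)/\ell(x)$ is a multiple of $\fd$, so $\deg\fd=O(\nu)$. Since $A_1$ is ample, we also have $\deg\Phi_2=O(\nu)$. In summary,
\begin{equation}\label{degrees}
\deg\phi=O(\nu)\qquad\text{for }\phi=\Phi_1,\Phi_2,\fc,\fd,
\end{equation}
with a constant independent of $x$ and of $\cZ$. Finally, let $g\in R$ be the product of $G^x$, $\fd$, a non-zero entry of $\Phi_1$ and a non-zero entry of $\Phi_2$. Then $\deg g=O_\cZ(\nu)$.

For a number field $k$, let $d(k)$ be the logarithm of its root discriminant. For $b\in\cO_k^n$ put
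\[m_b(\phi)=\frac1{[k:\Q]}\sum_{\sigma:k\to\mathbb C}\log\|\phi(\sigma b)\|.\]
Thus $[k:\Q]\bigl(m_b(\phi)-h(\phi(b))\bigr)$ is the logarithm of the norm of the ideal generated by the entries of $\phi(b)$. In particular, $h(\phi(b))\le m_b(\phi)$.

\begin{lemma}\label{transfer}
Let $\kappa\ge1$, $0<\eta<1$ and $C,Q\ge0$. Let $k$ be a number field such that
\begin{equation}\label{vojta}
(1-\eta)h_1(P)\le h_2(P)+N(P)+\kappa\,d(P)+C
\end{equation}
for every point $P$ of $\cX\setminus\cZ$ rational over an extension of $k$ of degree at most $r$. Suppose that $d(k)\le Q$, and that $b\in\cO_k^n$ satisfies $g(b)\ne0$ and
\begin{equation}\label{good}
h(\Phi_1(b))\ge(1-\eta)m(\Phi_1)-Q,\qquad m_b(\phi)\le m(\phi)+Q
\end{equation}
for $\phi=\Phi_1,\Phi_2,\fc,\fd$. Then
\[\bigl(1-(r+2)\eta\bigr)h_1(x)\le h_2(x)+N(x)+\kappa\,d(x)+O(Q+C+1),\]
with a constant depending only on $r$, $\kappa$ and the two embeddings.
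\begin{proof}
Let $W\subseteq\spec R_L$ be the inverse image of the complement of the common zeros of the entries of $\Phi_1$. Then $x$ extends to a morphism $W\to\fX$. Indeed, \'etale locally on that complement there is a linear form $\ell$ such that $\Phi_1(\ell)$ is a unit. The characteristic polynomial of $x_i/\ell(x)$ is obtained from $\Phi_1/\Phi_1(\ell)$ by a linear substitution, so $x_i/\ell(x)$ is integral.

By purity, $R_L$ is finite \'etale over $R[1/\fd]$. Its fiber at $b$ is therefore a product of finite extensions $k_i$ of $k$, and the weights $w_i=[k_i:k]/r_x$ add up to $1$. This fiber lies in $W$, so $x$ specializes to points $P_i\in\cX(k_i)$. Norms commute with this specialization. Hence $P_i\notin\cZ$, because $G^x(b)\ne0$, and $\Phi_j(b)$ is proportional to the product of the norms of the linear forms attached to the $P_i$. By Gelfond's inequality \cite[\S 1.6]{bg06},
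\begin{equation}\label{heights}
\sum_iw_ih_j(P_i)=\frac{h(\Phi_j(b))}{r_x}+O(1),\qquad j=1,2.
\end{equation}

Factor the evaluation at $b$ as
\[R\to\cO_k[t_1,\dots,t_n]\to\cO_k[t_1,\dots,t_{n-1}]\to\dots\to\cO_k.\]
At each stage consider the normalization of the corresponding \'etale algebra, and let $E$ be the closure of the set of its points which map to $W$ and then into $\fD$. No generic point has this property, so $E$ is a divisor by the choice of $\fD$. Each of these divisors maps into the previous one, and the first has push-forward $\{\fc=0\}$. Since $(\fc\fd)(b)\ne0$, Lemma \ref{disc} applies at every step.

It follows that $(\fc\fd)(b)$ is divisible by the product of the relative discriminants of the $k_i/k$ and of the norms of the primes in the last divisor. Using empty divisors instead, we see that the product of the relative discriminants divides $\fd(b)$. A prime of $k_i$ at which $P_i$ reduces into $\fD$ either belongs to the last divisor, or lies over a prime of $k$ dividing all entries of $\Phi_1(b)$. Moreover, computing $d(P_i)$ and $N(P_i)+d(P_i)$ in $k_i$ instead of $\Q(P_i)$ can only increase them, because a prime with ramification index $e$ divides the different at least $e-1$ times. Writing $N+\kappa d=(N+d)+(\kappa-1)d$, we get
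\begin{multline}\label{conductors}
\sum_iw_i\bigl(N(P_i)+\kappa\,d(P_i)\bigr)\\
\le\frac{m_b(\fc)+\kappa\,m_b(\fd)}{r_x}+\kappa\,d(k)+m_b(\Phi_1)-h(\Phi_1(b)).
\end{multline}

Now average \eqref{vojta} over the $P_i$, and use \eqref{heights} and \eqref{conductors}:
\begin{multline*}
(r_x+1-\eta)\,h(\Phi_1(b))\\
\le r_x\,m_b(\Phi_1)+m_b(\Phi_2)+m_b(\fc)+\kappa\,m_b(\fd)+O(d(k)+C+1).
\end{multline*}
Since $(r_x+1-\eta)(1-\eta)-r_x\ge1-(r+2)\eta$, the statement follows from \eqref{good} after dividing by $r_x$.
\end{proof}
\end{lemma}

The next lemma passes from $\lambda=0$ to all $\lambda$. It is a form of the familiar remark that inequalities between heights imply inequalities between degrees.

\begin{lemma}\label{scaling}
Let $\kappa\ge1$, $\epsilon>0$, and let $\psi$ be a real function. Suppose that for $\lambda=0$ the inequality
\[(1-\epsilon)h_1^\lambda(x)\le h_2^\lambda(x)+N^\lambda(x)+\kappa\,d^\lambda(x)+\psi(\delta_1(x))\]
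holds for all closed points of $(\cX\setminus\cZ)_F$ of degree at most $r$. Then it holds for these points and all $\lambda\ge0$.
\begin{proof}
Fix $x$, and choose $a\in\Z^n$ with $\Phi_1(a)\ne0$ and $\Phi_2(a)\ne0$. For an integer $s\ge1$, the substitution $t\mapsto a+2^st$ is an automorphism of $R[1/2]$. It takes $x$ to a closed point $x_s$ of $(\cX\setminus\cZ)_F$ with the same degree and the same geometric heights. The Chow forms of $x_s$ are the $\Phi_j(a+2^st)$, each divided by a common divisor of the entries of $\Phi_j(a)$.

The conductor and the discriminant of $x_s$ agree with $\fc(a+2^st)$ and $\fd(a+2^st)$ up to powers of $2$, and their $2$-adic valuations are bounded in terms of $r$. For the conductor this bound is clear. For the discriminant, note that in an extension of degree $r'$ of the completion of $F$ at $2$ the element $1/(2r')$ has trace $1/2$, so it is not in the inverse different.

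For any fixed $\phi$ we have $m(\phi(a+2^st))=s\log2\cdot\deg\phi+O(1)$. Apply the hypothesis to $x_s$, divide by $s\log2$ and let $s\to\infty$. We obtain
\[(1-\epsilon)\delta_1(x)\le\delta_2(x)+\frac{\deg\fc+\kappa\deg\fd}{r_x}.\]
It remains to multiply this by $\lambda$ and add it to the inequality for $\lambda=0$.
\end{proof}
\end{lemma}

\begin{proposition}\label{main}
Assume that Vojta's conjecture over $\Q$ holds for $(\cX,\cD)$. For all $r\ge1$ and $\epsilon>0$ there are a proper closed subset $\cZ\subset\cX$ and a constant $C$ such that
\[(1-\epsilon)h_1^\lambda(x)\le h_2^\lambda(x)+N^\lambda(x)+d^\lambda(x)+\epsilon\,\delta_1(x)\log(2+\delta_1(x))+C\]
for all $\lambda\ge0$ and all closed points $x$ of $(\cX\setminus\cZ)_F$ of degree at most $r$.
\begin{proof}
Let $0<\eta<1$, $q=\lceil\eta^{-2}\rceil$ and $k=\Q(2^{1/q})$. Vojta's conjecture for points of degree at most $rq$ gives $\cZ$ and $C$ such that \eqref{vojta} holds with $\kappa=1$. Below, the constants in $O(\cdot)$ are independent of $x$ and $\eta$. Those in $O_\eta(\cdot)$ may depend on $\eta$, and so on $k$, $\cZ$ and $C$, but not on $x$.

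For every $M\ge1$, there is a set $S(M)\subseteq\cO_k$ with $M$ elements, all of whose conjugates have absolute value at most $2qM^{1/q}$. Indeed, we may choose them among the numbers $\sum_{j<q}a_j2^{j/q}$ with integers $0\le a_j<M^{1/q}$.

Given $x$, put $M=\lceil2n\nu/\eta\rceil$. The non-zero polynomial $\prod_{v\in S(M)^n}g(t+v)$ has degree $M^n\deg g$, so it does not vanish at some $a\in S(M^n\deg g+1)^n$. Then $g$, and hence $\Phi_1$, has no zeros on the grid $B=a+S(M)^n$. The conjugates of the coordinates of the points of $B$ have absolute value at most $\exp\beta$, where
\[\beta=\frac{n+1}{q}\log\nu+O_\eta(1)\le(n+1)\eta^2\log\nu+O_\eta(1).\]
Observe that $\cZ$ affects the position of the grid, but not its cardinality.

By Lemma \ref{grid}, some $b\in B$ satisfies
\[h(\Phi_1(b))\ge(1-\eta)m(\Phi_1)-O(M\beta+\log M).\]
By \eqref{degrees} and the bound for the coefficients of a polynomial in terms of $m$,
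\[m_b(\phi)\le m(\phi)+O(\nu(\beta+1))\qquad\text{for }\phi=\Phi_1,\Phi_2,\fc,\fd.\]
Since $M=O(\nu/\eta)$, Lemma \ref{transfer} applies with
\[Q=O(\eta\,\nu\log\nu)+O_\eta(\nu)\le O(\eta\,\nu\log\nu)+O_\eta(1).\]
As $\nu\le1+r\delta_1(x)$, taking $\eta$ small enough gives the statement for $\lambda=0$. We conclude by Lemma \ref{scaling}.
\end{proof}
\end{proposition}

We can now prove Theorem A. By resolution of singularities, there are a pair $(\cX,\cD)$ over $\Q$ and a morphism $\cX\to\P^n$ with generic fiber $(X,D)$. Then $X$ is a closed subscheme of $\cX_F$, and $K_\cX+\cD$ restricts to $K_X+D$. Hence, on $X$, the functions $h^\lambda_1-h^\lambda_2$ and $N^\lambda$ agree with $h^\lambda_{K_X+D}$ and $N^\lambda_D$ up to $O(1+\lambda)$. Since $A$ is ample, $h^\lambda_1=O(h^\lambda_A+1+\lambda)$ and $\delta_1=O(\delta_A+1)$ on $X$. Apply Proposition \ref{main} with a smaller $\epsilon$ and put $Z=X\cap\cZ_F$. This is a proper closed subset, because $X$ dominates $\cX$. Theorem A follows.

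\section{Proof of Theorem B}

When the degree of $k$ is unrestricted, we may take a grid of roots of unity. The resulting specializations have height $0$, and the following lemma replaces the trivial upper bound for $m_b$.

\begin{lemma}\label{roots}
For every $0<\eta<1$ there is an $M_0$ with the following property. Let $b=(\zeta_1,\dots,\zeta_n)$, where the $\zeta_i$ are roots of unity of distinct prime orders $p_i>M_0$. Then every non-zero $\phi\in R^{l+1}$ satisfies
\[m_b(\phi)\le m(\phi)+O\bigl(\eta(1+\deg\phi)\bigr),\]
with a constant depending only on $n$ and $l$.
\begin{proof}
Put $u=\log\|\phi\|$ and $\rho=\exp\eta$. Let $u_1$ and $u_2$ be the maximum and the mean of $u$ on the torus $|z_1|=\dots=|z_n|=\rho$. The bound for the coefficients gives $u_1\le m(\phi)+O(1+\deg\phi)$. The mean of $u$ on such a torus is a convex function of $\log\rho$ with slope at most $\deg\phi$, so $u_2\le m(\phi)+\eta\deg\phi$.

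Since $u$ is subharmonic in each variable, its value at a conjugate of $b$ is at most its Poisson integral over this torus. The conjugates of $b$ are all the $n$-tuples of primitive roots of unity of orders $p_i$. As the $p_i$ grow they become equidistributed for $\mu$, so the average of their Poisson kernels tends uniformly to $1$. Choose $M_0$ so that this average is at least $1-\eta$. As $u-u_1\le0$ on the torus, we get $m_b(\phi)-u_1\le(1-\eta)(u_2-u_1)$, and the lemma follows.
\end{proof}
\end{lemma}

Choose $(\cX,\cD)$ with generic fiber $(X,D)$ as before, and let $\kappa$ be given by Vojta's conjecture in arbitrary degree for $(\cX,\cD)$. For $0<\eta<1$, there are $\cZ$ and $C$ such that \eqref{vojta} holds for every number field $k$.

Given $x$, let $M$ be the least integer larger than $2n\nu/\eta$, $\deg g$ and $M_0$, so that $M=O_\eta(\nu)$. Choose primes $p_i$ with $2^{i-1}M<p_i\le2^iM$, let $b$ be as in Lemma \ref{roots} and put $k=\Q(b)$. Then $d(k)\le\sum_i\log p_i=O_\eta(1+\log\nu)$. The monomials in $b$ of degree less than $p_i-1$ in each $\zeta_i$ are linearly independent over $\Q$, hence $g(b)\ne0$.

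The conjugates of $b$ form a grid on which $h(\Phi_1(\cdot))$ is constant. By Lemma \ref{grid} with $\beta=0$,
\[h(\Phi_1(b))\ge(1-\eta)m(\Phi_1)-O_\eta(1+\log\nu).\]
Together with Lemma \ref{roots} and \eqref{degrees}, this shows that Lemma \ref{transfer} applies with $Q=O(\eta\nu)+O_\eta(1)$. Given $\epsilon>0$, take $\eta$ small enough and apply Lemma \ref{scaling}. We obtain
\[(1-\epsilon)h^\lambda_1(x)\le h^\lambda_2(x)+N^\lambda(x)+\kappa\,d^\lambda(x)+\epsilon\,\delta_1(x)+O_\epsilon(1).\]
For fixed $\lambda>0$ we have $\delta_1\le h_1^\lambda/\lambda$, so restricting to $X$ proves the first assertion of Theorem B. The second follows because a finite extension of $F$ has finitely many intermediate fields, so $d^\lambda$ is bounded on the points rational over it.

\section{Proof of Theorem C}

We identify a $K$-point with the closed point over $F$ which it defines. By noetherian induction, it is enough to show that every closed subvariety $W\subseteq Y$ has a non-empty open subset whose non-exceptional $K$-points satisfy the two bounds. This is clear if $\dim W=0$.

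Let $\cX\to W$ be a resolution, which is an isomorphism over a non-empty open subset $W^\circ$. Write again $f$ for the morphism $\cX\to f(W)$, and shrink $W^\circ$ so that it lies over a smooth open subset of $f(W)$ above which $f$ is smooth. The components of the geometric generic fiber of $f$ are conjugate to each other.

Suppose first that they are positive dimensional and not of general type. By the invariance of plurigenera \cite{siu02}, the same is true for the components of all geometric fibers meeting $W^\circ$. The component through a point of $W^\circ$ maps birationally onto its image in $Y$. Hence $W^\circ$ has no non-exceptional points.

Otherwise, $K_\cX$ is big on the generic fiber, which may have dimension $0$. Let $H$ be the hyperplane class of $T$, and write $K_\cX\sim A_1-A_2$ as above. There are positive integers $a,c$ such that $aK_\cX+cf^*H-A_1$ is linearly equivalent to an effective divisor. Outside its support,
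\[h^\lambda_1(x)\le a\bigl(h^\lambda_1(x)-h^\lambda_2(x)\bigr)+c\,h^\lambda(\tau)+O(1+\lambda).\]
Apply Proposition \ref{main} with $\cD=0$, $r=[K:F]$ and $\epsilon=1/(2a)$. For $K$-points we have $d^\lambda(x)=O(1+\lambda)$. Thus, outside a proper closed subset of $\cX$ defined over $\Q$,
\[h^\lambda_1(x)\le2c\,h^\lambda(\tau)+\delta_1(x)\log(2+\delta_1(x))+O(1+\lambda)\qquad\text{for all }\lambda\ge0.\]
Dividing by $\lambda$ and letting $\lambda\to\infty$ gives $\delta_1(x)\le2c\,\delta(\tau)+O(1)$. Substituting this in the inequality for $\lambda=0$, we get
\[h_1(x)\le2c\,h(\tau)+O\bigl(\delta(\tau)\log(2+\delta(\tau))+1\bigr).\]
Since $A_1$ is ample, the height and the geometric height of the image of $x$ in $Y$ are $O(h_1(x)+1)$ and $O(\delta_1(x)+1)$ respectively. This proves Theorem C.

\end{document}
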